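# The Price of Independence: Optimal Evidence Factors from Correlated, Possibly Invalid Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evidence factors are tests of one causal hypothesis that are exposed to different biases, yet can be combined as if they came from independent studies. Known constructions rely on a group structure, an ordering of the comparisons, or a balanced subsample. We determine how powerful evidence factors can be for an arbitrary finite family of overlapping comparisons, such as those made by correlated instruments when any subset may be invalid. Against local alternatives, a semidefinite program gives exactly the attainable efficacies. Against fixed alternatives, with or without a sensitivity analysis, the attainable Bahadur exponents form an explicit polytope. We attain both regions with $P$-values that are valid in finite samples. Balanced blocks are locally optimal for two additive instruments, but can lose a factor $(K+1)/2$ in sample size with $K$ instruments.

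## 1. Introduction

### 1.1 Background: Evidence Factors

An observational study often permits several comparisons. It may have several control groups, several types of cases, or several candidate instruments. Each comparison can be biased in its own way, so agreement among them is informative. Because they reuse the same units, however, their agreement may also reflect shared sampling error.

Rosenbaum (2010, 2011) introduced *evidence factors* to rule out the second explanation. The $P$-values of the unbiased comparisons must be jointly no smaller than independent uniform variables, whatever is wrong with the other comparisons. They can then be combined by the methods of meta-analysis.

### 1.2 Correlated Comparisons: The Cost of Independence

Suppose that two binary instruments are correlated and that either may affect the outcome directly. Each must then be tested within levels of the other, and the two tests are dependent. Independence can be restored by splitting the sample, or by discarding units until the instruments are uncorrelated. Both remedies reduce power.

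How much of this loss is unavoidable, and which evidence factors are best? The existing theory gives sufficient conditions for particular tests to be evidence factors. We know of no upper bound that covers all constructions, and hence of no optimal construction for general instruments.

### 1.3 Our Contribution: Exact Efficiency Regions and Procedures That Attain Them

We answer both questions under the two standard measures of asymptotic efficiency.

Proposition 1 gives the exact set of Pitman efficacies. Its upper bound applies to all procedures, including nonlinear and randomized ones. Weighted rank tests with a suitable amount of added noise attain it. Proposition 2 uses this result to find when familiar designs are optimal and how far they can fall short.

Proposition 3 converts any valid tests of the intersection hypotheses into evidence factors. Proposition 4 gives the exact set of Bahadur exponents in a sensitivity analysis, and shows that one such conversion is undominated at every alternative. The two measures can disagree: independence can be costly against local alternatives and cost nothing against fixed ones.

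### 1.4 Prior Work and Outline

Rosenbaum (2017) obtained evidence factors from a factorization of a group of treatment assignments. Karmakar, Small and Rosenbaum (2021) built them from an ordered list of instruments. The closest work is Zhao, Lee, Small and Karmakar (2022), who removed the dependence on the ordering. They proposed balanced block designs, and mutual stratification for nested instruments. Karmakar, French and Small (2019) and Karmakar and Small (2020) studied how best to combine *given* factors. We optimize over the factors themselves.

Several ingredients are borrowed. Adding Gaussian noise to remove correlation is the whitening device of Li and Fithian (2021). Our intersection tests are those of Hoeffding (1965). The large deviation bound for a single test is due to Raghavachari (1970). Design sensitivity and Bahadur efficiency of a sensitivity analysis were introduced by Rosenbaum (2004, 2015).

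Section 2 gives the setting. Section 3 states the results, Section 4 compares methods numerically, and Section 5 discusses limitations. Proofs are in the Appendices.

## 2. Notation and Review: Comparisons, Hidden Bias and Evidence Factors

### 2.1 Notation and Setting

Units fall into a fixed finite set $\mathcal Z$ of cells. Cell $z$ contains $n_z$ of the $n$ units, and $n_z/n\to\pi_z>0$. Responses are adjusted for the hypothesized treatment effect and mapped monotonically into $[0,1]$. They are independent, with distribution $F_z$ in cell $z$. Write $F=(F_z)$.

Comparison $k\in\{1,\dots,K\}$ is a set $E_k$ of pairs $e=(e^-,e^+)$ of distinct cells. If the hypothesized effect is correct and comparison $k$ is unbiased, then $F_{e^-}=F_{e^+}$ for all $e\in E_k$.

With binary instruments, a cell records a covariate stratum and the values $z_1,\dots,z_K$. The set $E_k$ then consists of the pairs that differ only in $z_k$. Some combinations of instruments may be absent.

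### 2.2 Sensitivity Analysis: Bounded Bias in Each Comparison

Given $\Gamma_k\ge1$, let $H_k$ be the set of $F$ such that, for each $e\in E_k$,
$$
t_eF_{e^-}\le F_{e^+}\le \Gamma_k t_eF_{e^-}\quad\text{as measures, for some }t_e\in[1/\Gamma_k,1]. \tag{1}
$$
This holds if the two cells differ only through an unobserved covariate that changes the odds of $e^+$ against $e^-$ by at most a factor $\Gamma_k$, as in Rosenbaum (1987). When $\Gamma_k=1$, (1) says that $F_{e^-}=F_{e^+}$.

For nonempty $S\subseteq\{1,\dots,K\}$, put $H_S=\bigcap_{k\in S}H_k$. Each $H_S$ is weakly compact and contains every $F$ that is constant across cells.

### 2.3 Review of Evidence Factors and Their Efficiency

A Borel set $A\subseteq[0,1]^S$ is a *lower set* if $u\in A$ and $0\le u'\le u$ imply $u'\in A$.

**Definition 1.** Possibly randomized $P$-values $P_1,\dots,P_K$ are *evidence factors* if
$$
\mathbb P_F\{(P_k)_{k\in S}\in A\}\le \operatorname{vol}(A) \tag{2}
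$$
for every $S$, every $F\in H_S$ and every lower set $A$. They are *weak evidence factors* if (2) holds for boxes $A=\prod_{k\in S}[0,a_k]$.

Both versions appear in the literature, and we treat both. The first justifies every monotone combination test that is valid under independence.

Fix a bounded function $b$ on $[0,1]$ with $\int b=0$ and $\int b^2=1$. For $\nu\in\mathbb R^{\mathcal Z}$, let $\mathbb P_{n,\nu}$ give cell $z$ the density $1+n^{-1/2}\nu_zb$. Fix a pattern of effects $\mu\in\mathbb R^{\mathcal Z}$. For instruments, $\mu_z$ may be the rate of treatment in cell $z$.

**Definition 2.** Let $\kappa,c\in[0,\infty)^K$.

(a) With all $\Gamma_k=1$, a sequence of $P$-values has *efficacies at least* $\kappa$ if
$$
\liminf_n\mathbb P_{n,\theta\mu}(P_k\le\alpha)\ge\Phi\{\theta\kappa_k-\Phi^{-1}(1-\alpha)\}
$$
for all $k$, all $\theta>0$ and all $\alpha\in(0,1)$.

(b) It has *exponents at least* $c$ at a fixed alternative $G$ if $\mathbb P_G\{P_k\le e^{-n(c_k-\varepsilon)}\}\to1$ for all $k$ and all $\varepsilon>0$.

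Required sample sizes are inversely proportional to $\kappa_k^2$ in (a) and to $c_k$ in (b). The Bahadur slope is twice the exponent.

## 3. Optimal Evidence Factors

### 3.1 Power Against Local Alternatives

Give $\mathbb R^{\mathcal Z}$ the inner product $\langle g,h\rangle=\sum_z\pi_zg_zh_z$. For a pair $e$, put
$$
a_e=\mathbf 1_{e^+}/\pi_{e^+}-\mathbf 1_{e^-}/\pi_{e^-},\qquad\text{so that}\quad\langle a_e,\nu\rangle=\nu_{e^+}-\nu_{e^-}.
$$
Let $L_k=\operatorname{span}\{a_e:e\in E_k\}$, and let $\mu^{(k)}$ be the projection of $\mu$ on $L_k$. For vectors $g_1,\dots,g_K$, let $M(g)$ be the matrix with entries $\langle g_k,g_l\rangle$.

**Proposition 1.**

(a) Evidence factors with efficacies at least $\kappa$ exist if and only if there are $g_1,\dots,g_K$ with
$$
g_k\in L_k,\qquad \langle g_k,\mu\rangle\ge\kappa_k,\qquad M(g)\preceq I. \tag{3}
$$

(b) The same holds for weak evidence factors, with $I$ replaced by some correlation matrix $C$ whose off-diagonal entries are nonpositive.

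(c) For $\lambda\ge0$, the maximum of $\sum_k\lambda_k\kappa_k$ subject to (3) is
$$
\min_{\nu_1\perp L_1,\dots,\nu_K\perp L_K}\big\|[\lambda_1\mu-\nu_1,\dots,\lambda_K\mu-\nu_K]\big\|_*,
$$
where $\|\cdot\|_*$ is the nuclear norm of a map from $\mathbb R^K$ to $(\mathbb R^{\mathcal Z},\langle\cdot,\cdot\rangle)$.

(d) The best efficacy for comparison $k$ alone is $\|\mu^{(k)}\|$. Evidence factors attain all of these at once if and only if the $\mu^{(k)}$ are mutually orthogonal.

The procedure behind (a) and (b) is as follows; take $C=I$ for (a).

1. Solve (3), and write $g_k=\sum_{e\in E_k}w_{ke}a_e$.
2. For each pair $e$, rank the $N$ responses in its two cells, breaking ties with one independent uniform variable per unit. Give rank $i$ the score $\mathbb E\,b(U_{(i)})$, where $U_{(i)}$ is the $i$th of $N$ uniform order statistics. Let $T_e$ be $\sqrt n$ times the difference between the mean scores in $e^+$ and $e^-$.
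3. Draw $\xi\sim N(0,C-M(g))$ independently of the data, and report
$$
Q_k=\sum_{e\in E_k}w_{ke}T_e+\xi_k,\qquad P_k=\min\{1,\,1-\Phi(Q_k)+\delta_n\}. \tag{4}
$$

The constant $\delta_n\to0$ is defined in Appendix I. It does not depend on the responses, and it makes (2) hold at every sample size. When $b$ is linear, the $T_e$ are Wilcoxon statistics.

### 3.2 Efficiency of Balanced Blocks and Sample Splitting

A *balanced block design* assigns a fraction $\omega_j$ of the sample to block $j$. Each block lies in one covariate stratum, and its joint instrument frequencies are the product of its marginal frequencies $p_{j1},\dots,p_{jK}$. Units may be discarded. Factor $k$ compares $z_k=1$ with $z_k=0$ within blocks. With the best scores and block weights, the usual two-sample formula gives
$$
\kappa_k^2=\sum_j\omega_jp_{jk}(1-p_{jk})\Delta_{jk}^2, \tag{5}
$$
where $\Delta_{jk}$ is the difference in the mean of $\mu$ between the two sides of block $j$. Terms with $p_{jk}\in\{0,1\}$ are zero.

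**Proposition 2.**

(a) Consider two binary instruments in one stratum, with all four cells present and covariance matrix $\Sigma$ under $\pi$. Let $\mu_z=\beta_1z_1+\beta_2z_2$ with $\beta_k>0$. Then (3) is feasible if and only if $\operatorname{diag}(\kappa_k^2/\beta_k^2)\preceq\Sigma$, and two blocks suffice to reach any such $\kappa$.

(b) If instead $\pi$ is uniform on the four cells and $\mu_z=z_1z_2$, the largest value of $\kappa_1^2+\kappa_2^2$ is $1/6$ under (5) and $3/16$ under (3).

(c) For every odd $K\ge3$ there is a study with $\mu_z=\sum_kz_k$ in which (5) forces $\sum_k\kappa_k^2\le1/4$, while (3) permits $\kappa_k^2=(K+1)/(8K)$ for every $k$.

(d) Suppose that comparison $k$ is between a shared cell $0$ and its own cell $k$. Then every attainable $\kappa$ is reached by dividing cell $0$ among the comparisons.

Part (d) covers one treated group with several control groups, and one referent group with several types of cases. In these designs no way of reusing the shared units improves local efficacy.

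### 3.3 Evidence Factors from Arbitrary Intersection Tests

The next construction needs no structure in the hypotheses.

**Proposition 3.** For each $S$, let $Y_S\ge0$ be finite and satisfy $\mathbb P_F(Y_S\ge y)\le e^{-y}$ for all $F\in H_S$ and $y>0$. Let $X_1,\dots,X_K\ge0$ be any statistics with
$$
\sum_{k\in S}X_k\le Y_S\quad\text{for every }S. \tag{6}
$$
Then $P_k=e^{-X_k}$ are evidence factors.

Thus $Y_S$ is a budget of evidence that the comparisons in $S$ must share. The shares may be chosen after seeing the data.

We use the following budgets. Round responses down to multiples of $1/m$, where $m=\lceil\sqrt n\rceil$, and denote rounded distributions by a superscript $m$. With $\hat F_z$ the empirical distribution in cell $z$, put
$$
Y_S=\Big[\inf_{F\in H_S}\sum_zn_z\operatorname{KL}(\hat F_z^m\,\|\,F_z^m)-|\mathcal Z|(m+1)\log(n+1)\Big]_+. \tag{7}
$$
The *square root rule* chooses $X$ to maximize $\sum_k\sqrt{X_k}$ subject to (6). This objective is one of the fairness criteria of Mo and Walrand (2000).

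### 3.4 Power and Design Sensitivity of a Sensitivity Analysis

Fix $\Gamma_1,\dots,\Gamma_K$ and an arbitrary alternative $G$. Define
$$
f(S)=\inf_{F\in H_S}\sum_z\pi_z\operatorname{KL}(G_z\|F_z),\qquad
\mathcal B=\Big\{c\ge0:\ \sum_{k\in S}c_k\le f(S)\text{ for all }S\Big\}.
$$
Taking every $F_z$ equal to $\sum_{z'}\pi_{z'}G_{z'}$ shows that $f(S)$ is finite.

**Proposition 4.**

(a) Evidence factors with exponents at least $c$ at $G$ exist if and only if $c\in\mathcal B$. The same holds for weak evidence factors.

(b) At every $G$, the square root rule satisfies $X/n\to c^*$ in probability, where $c^*$ maximizes $\sum_k\sqrt{c_k}$ over $\mathcal B$. No evidence factors can improve one of these exponents without reducing another.

(c) We have $c_k^*>0$ if and only if $G\notin H_k$. Hence factor $k$ has the largest possible design sensitivity, namely the infimum of the $\Gamma_k$ for which $G$ satisfies (1).

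(d) All comparisons can retain their individually optimal exponents $f(\{k\})$ if and only if $f(S)\ge\sum_{k\in S}f(\{k\})$ for all $S$. In that case the square root rule retains them.

The condition in (d) has a simple form for two instruments in one stratum, with all four cells present and $\Gamma_1=\Gamma_2=1$. Let $Z\sim\pi$ and $R\mid Z\sim G_Z$. The infimum defining $f(S)$ is attained by pooling over $Z_S$, so $f(S)$ is the conditional mutual information $I(R;Z_S\mid Z_{-S})$. By the chain rule, independence costs nothing exactly when
$$
I(Z_1;Z_2\mid R)\le I(Z_1;Z_2).
$$

## 4. Numerical Comparison

### 4.1 Goal and Structure

We compare methods for two instruments with $\Gamma_1=\Gamma_2=1$, giving the two factors equal strength. The entries are evaluations of the formulas above.

In Study A, $\pi_{00}=\pi_{11}=0.4$ and $\pi_{01}=\pi_{10}=0.1$. The local alternative is $\mu_z=z_1+z_2$. The fixed alternative has binary responses with success probability $0.3+0.2z_1+0.2z_2$, which gives $f(\{1\})=f(\{2\})=0.0137$ and $f(\{1,2\})=0.0658$. Study B is that of Proposition 2(b).

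### 4.2 Result

| Method | A: $\kappa_k^2$ | A: $c_k$ | B: $\kappa_k^2$ |
|---|---|---|---|
| One comparison alone | 0.160 | 0.0137 | 0.1250 |
| Half of each cell for each comparison | 0.080 | 0.0069 | 0.0625 |
| One block with equal cell counts | 0.100 | at most 0.0084 | 0.0625 |
| Optimal evidence factors | 0.100 | 0.0137 | 0.0938 |

Against local alternatives in Study A, independence costs at least $3/8$ of the effective sample size, and the balanced block is optimal. Against the fixed alternative, the square root rule loses nothing, while the balanced block loses about 39%. In Study B the instruments are already independent, yet (4) is 50% more efficient than the two marginal comparisons.

## 5. Discussion: Summary and Extension

We have characterized the attainable power of evidence factors for any finite family of comparisons between cells. The semidefinite constraint (3) governs local alternatives, and the polytope $\mathcal B$ governs fixed alternatives. Both can be used as benchmarks for a proposed design.

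Validity holds in finite samples, but optimality is asymptotic. The constant $\delta_n$ and the penalty in (7) are conservative and may be large in small studies. In Proposition 3, (7) can be replaced by any valid intersection tests, such as permutation tests. Procedure (4) also uses external randomness. We have not treated continuous instruments or a number of strata that grows with $n$.

## Appendix I: Proof of Proposition 1

Let $W_{n,z}$ be $\sqrt n$ times the mean of $b$ over the responses in cell $z$. Under $\mathbb P_{n,0}$ we have $W_n\Rightarrow W$, where $\langle W,\nu\rangle\sim N(0,\|\nu\|^2)$. Since $b$ is bounded, a Taylor expansion gives
$$
\log\frac{d\mathbb P_{n,\nu}}{d\mathbb P_{n,0}}=\langle W_n,\nu\rangle-\tfrac12\|\nu\|^2+o_P(1).
$$
We use Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) in this form: if $(V_n,W_n)\Rightarrow(V,W)$ under $\mathbb P_{n,0}$, then under $\mathbb P_{n,\nu}$ the limit of $V_n$ is the law of $V$ reweighted by $\Lambda_\nu=\exp\{\langle W,\nu\rangle-\|\nu\|^2/2\}$.

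**Necessity.** Take weak evidence factors with efficacies at least $\kappa$. Along a subsequence, $(P,W_n)\Rightarrow(U,W)$ under $\mathbb P_{n,0}$.

If $\nu\perp L_k$, then $\mathbb P_{n,\nu}$ satisfies $H_k$. The portmanteau theorem for open sets, followed by right continuity in $\alpha$, gives
$$
\mathbb E[\Lambda_\nu;\,U_k\le\alpha]\le\alpha\qquad(\nu\perp L_k). \tag{8}
$$
The portmanteau theorem for closed sets gives
$$
\mathbb E[\Lambda_{\theta\mu};\,U_k\le\alpha]\ge\Phi\{\theta\kappa_k-\Phi^{-1}(1-\alpha)\}. \tag{9}
$$
Taking $\nu=0$ in (8) and $\theta\downarrow0$ in (9) shows that $U_k$ is uniform. Hence $V_k=\Phi^{-1}(1-U_k)$ is standard normal. Define $g_k=\mathbb E[V_kW]$.

Inequalities (8) and (9) are stochastic orderings, so
$$
\mathbb E[V_k\Lambda_{t\nu}]\le0\quad(\nu\perp L_k,\ t\in\mathbb R),\qquad \mathbb E[V_k\Lambda_{\theta\mu}]\ge\theta\kappa_k\quad(\theta>0).
$$
Both left sides vanish at zero. They can be differentiated there because $V_k\in L^2$ and $W$ is Gaussian. The first gives $\langle g_k,\nu\rangle=0$ for all $\nu\perp L_k$, so $g_k\in L_k$. The second gives $\langle g_k,\mu\rangle\ge\kappa_k$.

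Let $C$ be the covariance matrix of $V$. For $x\in\mathbb R^K$, the Cauchy–Schwarz inequality gives
$$
\Big\|\sum_kx_kg_k\Big\|=\sup_{\|\nu\|=1}\mathbb E\big[(x^\top V)\langle W,\nu\rangle\big]\le(x^\top Cx)^{1/2}.
$$
Thus $M(g)\preceq C$.

All hypotheses hold under $\mathbb P_{n,0}$. The box inequality passes to the limit and gives $\mathbb P(U_k<s,U_l<t)\le st$ for $k\ne l$. Hoeffding's covariance identity (Lehmann, 1966) then gives $C_{kl}\le0$. This proves necessity in (b).

For evidence factors, (2) also gives $\mathbb P(U_k<s\text{ or }U_l<t)\le s+t-st$. As the margins are uniform, this is the reverse inequality $\mathbb P(U_k<s,U_l<t)\ge st$. So $U_k$ and $U_l$ are independent and $C=I$. This proves necessity in (a).

**Sufficiency.** We first show how to make approximate validity exact. Let $B^\varepsilon$ be the set of points of the cube within supremum distance $\varepsilon$ of some point of $B$.

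**Lemma.** Let $U\in[0,1]^v$ satisfy $\mathbb P(U\in A)\le\operatorname{vol}(A)$ for all lower sets $A$. Suppose $\tilde P\in[0,1]^v$ satisfies $\mathbb P(\tilde P\in B)\le\mathbb P(U\in B^\varepsilon)+\varepsilon$ for all Borel $B$. If $\delta\ge\varepsilon+\varepsilon^{1/v}$, then $\min(1,\tilde P+\delta)$ satisfies the same inequalities as $U$. The statement also holds with boxes in place of lower sets.

*Proof.* Put $\eta=\varepsilon^{1/v}$ and
$$
B=\{u:\min(1,u+\delta)\in A\},\qquad D=\{u:\min(1,u+\eta)\in A\}.
$$
We may assume that $\mathbf 1\notin A$ and $B\neq\emptyset$. Then $B^\varepsilon\subseteq D\subseteq A$. The set $D$ is a lower set, and is a box when $A$ is.

Let $s=\sup\{t:t\mathbf 1\in A\}$. Since $0\in B$, we have $s\ge\delta\ge\eta$. The cube $(s-\eta,s)^v$ lies in $A$ and is disjoint from $D$, and its volume is $\varepsilon$. Therefore
$$
\mathbb P(\tilde P\in B)\le\operatorname{vol}(D)+\varepsilon\le\operatorname{vol}(A).\qquad\square
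$$

Now take $g$ and $C$ as in (a) or (b). Hájek's projection theorem (Hájek and Šidák, 1967, Section V.1) states the following. For independent uniform responses, replacing the rank scores by $b(\text{response})$ in a contrast changes it by a term whose mean square is $o(1)$ times the sum of the squared coefficients.

Hence $T_e=\langle a_e,W_n\rangle+o_P(1)$ and $Q_k=\langle g_k,W_n\rangle+\xi_k+o_P(1)$ under $\mathbb P_{n,0}$. It follows that $Q\Rightarrow N(0,C)$. By the third lemma, $Q_k\Rightarrow N(\theta\langle g_k,\mu\rangle,1)$ under $\mathbb P_{n,\theta\mu}$.

Put $\tilde P_k=1-\Phi(Q_k)$, and let $U$ be its limit under $\mathbb P_{n,0}$. If $C=I$, then $U$ is uniform on the cube. If the off-diagonal entries of $C$ are nonpositive, then $U$ satisfies the box inequalities, since Gaussian orthant probabilities increase with the correlations (Slepian, 1962).

Let $\varepsilon_n$ be $1/n$ plus the Prokhorov distance, in supremum norm, between the laws of $\tilde P$ under $\mathbb P_{n,0}$ and of $U$, truncated at 1. Set
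$$
\delta_n=\varepsilon_n+\varepsilon_n^{1/K}.
$$
Then $\delta_n\to0$, so (4) has efficacies at least $\kappa$. By the Lemma, every subvector of (4) satisfies (2) under $\mathbb P_{n,0}$, for lower sets in case (a) and boxes in case (b).

Finally, let $F\in H_S$, and consider the graph on $\mathcal Z$ with edge set $\bigcup_{k\in S}E_k$. Within each component the responses are identically distributed. Their orderings, with ties broken, are therefore uniform and independent across components. The vector $(Q_k)_{k\in S}$ depends only on these orderings and $\xi$. It thus has the same law under $F$ as under $\mathbb P_{n,0}$, which proves (2).

**Parts (c) and (d).** Regard $g$ as a linear map from $\mathbb R^K$ to $\mathbb R^{\mathcal Z}$. The condition $M(g)\preceq I$ says that its operator norm is at most one. Equivalently,
$$
\sum_k\langle g_k,\nu\rangle^2\le\|\nu\|^2\quad\text{for all }\nu. \tag{10}
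$$
The maximum in (c) is the norm of the functional $g\mapsto\sum_k\lambda_k\langle g_k,\mu\rangle$ on the subspace $\prod_kL_k$. By the Hahn–Banach theorem, this is the least norm of an extension to all maps. The dual of the operator norm is the nuclear norm, which gives (c).

For (d), $\langle g_k,\mu\rangle=\langle g_k,\mu^{(k)}\rangle\le\|\mu^{(k)}\|$. When $\mu^{(k)}\ne0$, equality forces $g_k=\mu^{(k)}/\|\mu^{(k)}\|$. Unit vectors satisfy $M(g)\preceq I$ exactly when they are orthogonal. $\square$

## Appendix II: Proof of Proposition 2

We first check that the efficacies (5) satisfy (3). Let $q_j$ be the product distribution of block $j$, so that $\sum_j\omega_jq_j\le\pi$. For $\kappa_k>0$, the functions
$$
h_k(j,z)=\Delta_{jk}(z_k-p_{jk})/\kappa_k
$$
are orthonormal under the measure $\omega_jq_j(z)$. Put $g_k(z)=\pi_z^{-1}\sum_j\omega_jq_j(z)h_k(j,z)$, and take $g_k=0$ if $\kappa_k=0$. Independence within blocks gives $g_k\in L_k$ and $\langle g_k,\mu\rangle=\kappa_k$. Bessel's inequality gives (10).

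**(a)** Let $p$ be the mean of $z$ under $\pi$. Both the constant function and $z_l$, for $l\neq k$, are orthogonal to $L_k$. So (3) implies $\langle g_k,z_k\rangle\ge\kappa_k/\beta_k$. Applying (10) to $\nu=x^\top(z-p)$ gives $\sum_kx_k^2\kappa_k^2/\beta_k^2\le x^\top\Sigma x$.

Conversely, increase $\kappa$ until $\Sigma-\operatorname{diag}(\kappa_k^2/\beta_k^2)=vv^\top$ for some $v$. If $v=0$, the whole sample is one balanced block. Otherwise relabel the levels of the instruments so that $v\ge0$. Put
$$
t_+=\min_{k:v_k>0}\frac{1-p_k}{v_k},\qquad t_-=\min_{k:v_k>0}\frac{p_k}{v_k}.
$$
We have $v_k^2\le p_k(1-p_k)$ and $v_1v_2=\Sigma_{12}\le\min\{p_1(1-p_2),p_2(1-p_1)\}$. Therefore $t_+t_-\ge1$.

Let $\tau$ take the values $t_+$ and $-1/t_+$ with mean zero. Its variance is one, and $p+\tau v\in[0,1]^2$. Mix the two product distributions with margins $p+\tau v$. The mixture has the same means and covariance as $\pi$, so it equals $\pi$. For these two blocks, (5) is
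$$
\beta_k^2\{p_k(1-p_k)-v_k^2\}=\kappa_k^2.
$$

**(b)** For a block, let $t$ be the frequency of cell $11$ and $s$ the total frequency of cells $01$ and $10$. Its contribution to $\kappa_1^2+\kappa_2^2$ is $\omega_jts$. Since $t+s\le1$ and $(4t+s)(t+s)\ge9ts$, we have $ts\le(4t+s)/9$. Summing over blocks gives at most $(1+1/2)/9=1/6$. Equality holds if half of cell $11$ is blocked with $01$ and half with $10$.

For general factors, (10) applied to $\mu-1/4$ bounds the sum by $\operatorname{Var}(\mu)=3/16$. With $\chi_k=2z_k-1$, the vectors
$$
g_k=\sqrt{2/3}\,\chi_k+\sqrt{1/6}\,\chi_1\chi_2
$$
satisfy (3) with $\kappa_k^2=3/32$.

**(c)** Write $K=2r-1$. Index the strata by $x\in\{0,1\}^K$. In stratum $x$, the cells are $z=x\oplus y$, where $y$ has $r-1$ or $r$ ones and $\oplus$ is addition modulo 2. All cells have equal mass.

The support of a product distribution is a subcube. A subcube of dimension two or more meets three different weights of $y$. So at most one instrument varies in any block, and (5) gives $\sum_k\kappa_k^2\le1/4$.

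A fraction $r/K$ of the cells belong to a pair in $E_k$. Let $g_k=\sqrt{K/r}\,(2z_k-1)$ on those cells and $g_k=0$ elsewhere. Then $g_k\in L_k$ and $\|g_k\|=1$. Averaging over $x$ with $y$ fixed shows that the $g_k$ are orthogonal. Finally, $\langle g_k,\mu\rangle^2=r/(4K)=(K+1)/(8K)$.

**(d)** Here $g_k=w_k(\mathbf 1_k/\pi_k-\mathbf 1_0/\pi_0)$. Omit indices with $w_k=0$. Then $M(g)\preceq I$ becomes
$$
\operatorname{diag}(w_k^{-2}-\pi_k^{-1})\succeq\mathbf 1\mathbf 1^\top/\pi_0.
$$
This holds exactly when the numbers $t_k=(w_k^{-2}-\pi_k^{-1})^{-1}$ are positive and sum to at most $\pi_0$. Now
$$
\langle g_k,\mu\rangle^2=\frac{(\mu_k-\mu_0)^2}{t_k^{-1}+\pi_k^{-1}},
$$
which is the squared efficacy of the two-sample test that uses cell $k$ and $nt_k$ units of cell $0$. $\square$

## Appendix III: Proof of Proposition 3

Let $F\in H_S$, and let $A$ be a lower set of volume $a$. If $u\in A$, then $A$ contains $\prod_{k\in S}[0,u_k]$, so $\prod_{k\in S}u_k\le a$. By (6),
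$$
\mathbb P_F\{(P_k)_{k\in S}\in A\}\le\mathbb P_F\Big(\prod_{k\in S}P_k\le a\Big)\le\mathbb P_F(Y_S\ge-\log a)\le a.\qquad\square
$$

## Appendix IV: Proof of Proposition 4

**Step 1: validity of (7).** There are at most $(n+1)^{|\mathcal Z|(m+1)}$ tables of rounded counts. Under $F$, each has probability at most $\exp\{-\sum_zn_z\operatorname{KL}(\hat F_z^m\|F_z^m)\}$. For $F\in H_S$ and $y>0$, summing over the tables with $Y_S\ge y$ gives $\mathbb P_F(Y_S\ge y)\le e^{-y}$. Also $Y_S$ is finite, because assigning the pooled empirical distribution to every cell gives a member of $H_S$. So Proposition 3 applies.

**Step 2: necessity.** Fix $d>f(S)$, and choose $F\in H_S$ with $\sum_z\pi_z\operatorname{KL}(G_z\|F_z)<d$. By the law of large numbers, the log likelihood ratio of $G$ to $F$ is below $nd$ with $G$-probability tending to one. Thus, for any events $A_n$,
$$
\mathbb P_G(A_n)\le e^{nd}\,\mathbb P_F(A_n)+o(1). \tag{11}
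$$
Given weak evidence factors with exponents at least $c$, take $A_n=\{P_k\le e^{-n(c_k-\varepsilon)}\text{ for all }k\in S\}$. Then $\mathbb P_G(A_n)\to1$, while
$$
\mathbb P_F(A_n)\le\exp\Big\{-n\sum_{k\in S}(c_k-\varepsilon)\Big\}.
$$
By (11), $\sum_{k\in S}(c_k-\varepsilon)\le d$. Letting $\varepsilon\downarrow0$ and $d\downarrow f(S)$ gives $c\in\mathcal B$.

**Step 3: $Y_S/n\to f(S)$ in $G$-probability.** Step 1 and (11) give $\mathbb P_G\{Y_S>n(d+\varepsilon)\}\to0$ for every $d>f(S)$ and $\varepsilon>0$.

For the lower bound, realize each cell's responses as an initial segment of an independent sequence. Almost surely, $\hat F_z\Rightarrow G_z$ for all $z$. Choose $F_n\in H_S$ within one of the infimum in (7). Every subsequence has a further subsequence along which $F_n\Rightarrow F\in H_S$.

Rounding moves each point by at most $1/m$, so it does not change weak limits. Relative entropy is jointly lower semicontinuous under weak convergence (Posner, 1975), and the penalty in (7) is $o(n)$. Along that subsequence,
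$$
\liminf_n Y_S/n\ge\sum_z\pi_z\operatorname{KL}(G_z\|F_z)\ge f(S).
$$

**Step 4: sufficiency.** For nonzero $c\in\mathcal B$, put
$$
X=c\,\min_S\frac{Y_S}{\sum_{k\in S}c_k},
$$
where the minimum is over sets with positive denominator. This satisfies (6). By Step 3, $X/n$ converges in probability to a vector that is at least $c$. The case $c=0$ is trivial. This completes (a).

**Step 5: the square root rule.** For $y=(y_S)\ge0$, let $\mathcal B(y)=\{x\ge0:\sum_{k\in S}x_k\le y_S\text{ for all }S\}$. Let $x(y)$ maximize $\sum_k\sqrt{x_k}$ on this compact convex set. The maximizer is unique by strict concavity, and $x(ty)=tx(y)$ for $t>0$.

If $x\in\mathcal B(y)$ and $y'\ge0$ satisfies $\|y-y'\|_\infty\le\varepsilon$, then $(x-\varepsilon)_+\in\mathcal B(y')$. So $\mathcal B(y)$ is continuous in Hausdorff distance. Together with uniqueness, this shows that $x(y)$ is continuous. By Step 3,
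$$
X/n=x(Y/n)\to x(f)=c^*.
$$
The objective is strictly increasing, so no other point of $\mathcal B$ dominates $c^*$. With (a), this proves (b).

By compactness and lower semicontinuity, $f(\{k\})>0$ exactly when $G\notin H_k$. If $f(\{k\})=0$, then $c_k^*=0$.

Suppose that $f(\{k\})>0$ but $c_k^*=0$. Since $f(S)\ge f(\{k\})$ whenever $k\in S$, the vector with $k$th entry $f(\{k\})$ and zeros elsewhere lies in $\mathcal B$. Moving a fraction $t$ of the way from $c^*$ to this vector changes the objective by $\sqrt{tf(\{k\})}-O(t)$. This is positive for small $t$, a contradiction.

Factor $k$ therefore has power tending to one whenever $G\notin H_k$. When $G\in H_k$, no valid test has power above its level. This proves (c).

Finally, every $c\in\mathcal B$ satisfies $c_k\le f(\{k\})$. The vector of these upper bounds belongs to $\mathcal B$ exactly under the condition in (d), and it then equals $c^*$. $\square$
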